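\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Attraction and repulsion between critical points]{Attraction and repulsion between critical points of Gaussian random fields}
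\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the short-range behaviour of the correlation functions of critical points of smooth Gaussian fields. We find the leading term of the two-point function in every dimension, without assuming isotropy. It follows that the critical points of a stationary planar field never attract, and repel only when they form a lattice. We then obtain exact asymptotics for every pair of indices; for the random plane wave, the correlation between a maximum and a minimum at distance $r$ is asymptotic to a multiple of $r^{37}$. Finally, in the plane we compute for every $k$ the exponent of the $k$-point function at a generic configuration. For a non-degenerate field three critical points repel, four attract, and five or more repel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Correlation functions of critical points}

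The critical points of a smooth centred Gaussian field $F:\R^d\to\R$ form a point process. The influence of nearby critical points on each other is recorded in the correlation functions
\begin{equation}\label{eq:Kk}
K_k(x_1,\dots,x_k)=\phi_{(\nabla F(x_1),\dots,\nabla F(x_k))}(0)\,
\E\Big[\prod_{i=1}^k|\det H_F(x_i)|\ \Big|\ \nabla F(x_1)=\dots=\nabla F(x_k)=0\Big].
\end{equation}
Here $H_F$ is the Hessian and $\phi_V$ is the density of a Gaussian vector $V$. By the Kac--Rice formula \cite[Chapter 6]{AW}, if $F$ is a.s.\ $C^3$, then $K_k$ is the density of the $k$th factorial moment measure wherever the $k$ gradients are jointly non-degenerate. In particular, the number $\Nc_r$ of critical points in the ball $B(r)$ satisfies
\begin{equation}\label{eq:KR}
\E[\Nc_r(\Nc_r-1)]=\iint_{B(r)\times B(r)}K_2(x,y)\,dx\,dy
\end{equation}
if $(\nabla F(x),\nabla F(y))$ is non-degenerate for all distinct $x,y\in B(r)$. One speaks of \emph{repulsion} if the correlation function tends to $0$ as the points come together, and of \emph{attraction} if it tends to infinity.

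The \emph{index} $\ind A$ of a symmetric matrix $A$ is the number of its negative eigenvalues. The function $\psi_i(A)=|\det A|\one_{\{\ind A=i\}}$ is continuous. Replacing the two determinants in $K_2(x,y)$ by $\psi_i(H_F(x))\psi_j(H_F(y))$ gives the correlation function $K_2^{i,j}(x,y)$ between critical points of indices $i$ and $j$. Minima have index $0$ and maxima have index $d$.

Beliaev, Cammarota and Wigman proved that $K_2$ has a finite positive limit on the diagonal, first for the random plane wave \cite{BCW1} and then for all isotropic planar fields \cite{BCW2}. They also gave upper bounds for the functions $K_2^{i,j}$. Aza\"is and Delmas \cite{AD} treated isotropic fields in every dimension. They found the leading term, of order $r^{2-d}$ at distance $r$, showed that it comes from adjacent indices, and gave upper bounds for pairs of extrema. For isotropic planar fields, Ladgham and Lachi\`eze-Rey \cite{LL} found the order of magnitude of the second factorial moments of extrema and of saddles. Related computations appear in the physics literature \cite{KA}.

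Less is known without isotropy, or for more than two points. Muirhead \cite{Mu} showed that $K_2$ is bounded for a wide class of anisotropic planar fields, and it was suggested in \cite{BCW2} that the absence of repulsion does not depend on isotropy either. For $k\ge3$, Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AL} proved that $K_k$ is locally integrable under non-degeneracy assumptions.

In this paper we remove the assumption of isotropy, obtain exact asymptotics for all pairs of indices in all dimensions, and pass from two points to any number of points in the plane.

\subsection{Statement of the main results}

The spectral measure $\rho$ of a stationary field is defined by $\E[F(0)F(x)]=\int e^{i\xi\cdot x}d\rho(\xi)$. For a unit vector $e$, let $M_e$ be the restriction of the quadratic form $H_F(0)$ to $e^\perp$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $F$ be stationary and a.s.\ $C^4$. Assume that $\rho$ is not supported on a union of two hyperplanes through the origin. Then, as $r\to0$, uniformly over unit vectors $e$,
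\begin{equation}\label{eq:main}
K_2(0,re)=a_F(e)\,r^{2-d}+O(r^{4-d}),
\end{equation}
where, with all derivatives evaluated at the origin,
\begin{equation}\label{eq:aF}
a_F(e)=\frac{\Var(\partial_e^3F\mid\nabla F)\cdot\E[(\det M_e)^2\mid H_Fe=0]}
{4(2\pi)^d\sqrt{\det\Var(\nabla F)\cdot\det\Var(H_Fe)}}.
\end{equation}
The function $a_F$ is real-analytic and positive almost everywhere on the unit sphere. If $d=2$, it vanishes on at most three pairs $\pm e$.
\end{theorem}

For an isotropic planar field with covariance $1-r^2+g_4r^4-g_6r^6+\dots$, formula \eqref{eq:aF} gives $a_F=4\sqrt3\,(5g_6-2g_4^2)/\pi^2$. This agrees with \cite{BCW1} and \cite{LL}; the constant displayed in the arXiv version of \cite{BCW2} is half of it. In the plane we can also treat the spectral measures excluded above, which gives a complete answer to the question raised in \cite{BCW2}.

\begin{corollary}\label{cor:plane}
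Let $F:\R^2\to\R$ be stationary and a.s.\ $C^4$, with $\nabla F(0)$ non-degenerate. Then $\E[\Nc_r(\Nc_r-1)]=b_Fr^4+O(r^6)$ with $b_F<\infty$. We have $b_F>0$ unless $\supp\rho\setminus\{0\}$ consists of four points, in which case the critical points a.s.\ form a translate of a lattice.
\end{corollary}

The next result separates the critical points by index, and does not require stationarity. Fix a point $z$ and a unit vector $e$, and put $x_\pm=z\pm re/2$. We assume that
\begin{equation}\label{eq:ND}
\text{the Gaussian vector }\ (\nabla F,\ H_F,\ \nabla\partial_e^2F,\ \partial_e^4F)(z)\ \text{ is non-degenerate},
\end{equation}
where $H_F$ is regarded as an element of the space of symmetric matrices. Let $\Tc$ be the support of the conditional law of $\partial_eH_F(z)$ given $\nabla F(z)=0$ and $H_F(z)=0$. It is a linear space of symmetric matrices.

\begin{theorem}[Separating the indices]\label{thm:index}
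Let $d\ge2$, let $F$ be a.s.\ $C^4$, and assume \eqref{eq:ND}. Let $0\le i,j\le d$ and $m=|i-j|$. There is a finite constant $\kappa_{ij}$ such that, as $r\to0$,
\[
K_2^{i,j}(x_-,x_+)=(\kappa_{ij}+o(1))\cdot
\begin{cases}
r^{m(m+3)/2-d}, & i\ne j,\\
r^{5-d}, & i=j\in\{0,d\},\\
r^{5-d}\log(1/r), & 0<i=j<d.
\end{cases}
\]
The constants $\kappa_{ii}$ are positive. For $i\neq j$, the constant $\kappa_{ij}$ is positive if $\Tc$ contains a matrix $T_0$ with $e^tT_0e<0$ and $\ind T_0\ge m$.
\end{theorem}

The constants are given in \eqref{eq:kij}, \eqref{eq:k00} and \eqref{eq:kii}. They are all positive if the derivatives of orders $1$ to $4$ at $z$ are jointly non-degenerate, for example if $F$ is stationary and $\supp\rho$ has an interior point. In that case the maximum-minimum correlation has exact order $r^{d(d+1)/2}$.

Every non-constant isotropic stationary $C^4$ field satisfies \eqref{eq:ND}, and has all $\kappa_{ij}>0$ with a single exception (Appendix \ref{app:nd}). The exception is the maximum-minimum pair when $\supp\rho\setminus\{0\}$ is one sphere. Up to scaling and an additive random constant, $F$ is then \emph{Berry's random wave}, for which $\rho$ is uniform on the unit sphere and $\Delta F=-F$. For $d=2$ this is the random plane wave, and \cite{BCW2} gives the bound $O(r^7)$. The true order is much smaller.

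\begin{theorem}\label{thm:berry}
For Berry's random wave on $\R^d$, $d\ge2$, there is $\kappa\in(0,\infty)$ such that
\[
K_2^{d,0}(x_-,x_+)=(\kappa+o(1))\,r^{(9d^2+23d-8)/2}\qquad\text{as } r\to0 .
\]
In the plane the exponent is $37$.
\end{theorem}

We turn to more than two points in the plane. A statement holds for \emph{generic} $y$ if it holds outside the zero set of a non-zero polynomial in $y$.

\begin{theorem}[Higher correlation functions]\label{thm:k}
Let $d=2$ and $k\ge3$. For generic $y=(y_1,\dots,y_k)\in(\R^2)^k$ we have
\[
K_k(z+ry_1,\dots,z+ry_k)=(\kappa(y)+o(1))\,r^{\gamma_k},\qquad 0<\kappa(y)<\infty,
\]
as $r\to0$, in each of the following cases.
\begin{enumerate}
\item Let $n$ be the least positive integer with $n(n+3)>4k$. If $F$ is a.s.\ $C^n$ and its derivatives of orders $1,\dots,n$ at $z$ are jointly non-degenerate, then
\[
\gamma_k=\frac{n(n-1)(n+4)}6-2k.
\]
\item If $F$ is the random plane wave, then $\gamma_k=k^2-2k-2$.
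\end{enumerate}
\end{theorem}

Case (1) includes the Bargmann--Fock field. Its first exponents are
\[
\begin{array}{c|ccccccc}
k&3&4&5&6&7&8&9\\ \hline
\gamma_k&1&-1&6&4&16&14&12
\end{array}
\]
and $\gamma_k>n(n^2-13)/6>0$ for $k\ge5$. So, although pairs of critical points neither attract nor repel, quadruples attract, and $k$-tuples repel for every other $k\ge3$.

We make no claim of uniformity near the exceptional configurations, so Theorem \ref{thm:k} does not determine the higher factorial moments. In fact, for the random plane wave the exceptional quadruples dominate, as the following by-product of the proof shows.

\begin{corollary}\label{cor:four}
Let $F$ be the random plane wave, or a planar $C^3$ field whose derivatives of orders $1,2,3$ at the origin are jointly non-degenerate. Then $\Prob(\Nc_r=4)\ge cr^7$ for some $c>0$ and all small $r$.
\end{corollary}

It was conjectured in \cite{BCW1} that $\Prob(\Nc_r=k)=O(r^{2k})$ for the random plane wave and all $k>2$. Corollary \ref{cor:four} disproves this for $k=4$. By the bound $\Prob(\Nc_r\ge3)=O(r^7\log(1/r))$ of \cite{BCW1}, the exponent $7$ is sharp for that field.

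For two points we use divided differences, a standard device for Kac--Rice densities (see \cite{AL,AW,GS}). As in \cite{AD} we integrate over eigenvalues, but we need no invariance of the law of the Hessian. For $k$ points we reduce the problem to one about polynomials with prescribed critical points, which is solved in Appendix \ref{app:poly}. Throughout, $C$ denotes a positive constant that does not depend on $r$ and may change from line to line.

\section{Second factorial moment}

\subsection{On the Kac--Rice formula near the diagonal}

Choose orthonormal coordinates with first basis vector $e$, and write $F_1,F_{12},\dots$ for partial derivatives at $z$. Let $H_\pm=H_F(x_\pm)$, and let $M_\pm$ be the lower right $(d-1)\times(d-1)$ block of $H_\pm$. Define
\begin{align*}
G'&=\frac{\nabla F(x_+)+\nabla F(x_-)}2, &
G''&=\frac{\nabla F(x_+)-\nabla F(x_-)}r,\\
(a,b)&=\frac{H_+e-H_-e}{2r}, &
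(\alpha,\beta)&=\frac1{r^2}\Big(\frac{H_+e+H_-e}2-G''\Big),\\
M&=\frac{M_++M_-}2, & N&=\frac{M_+-M_-}{2r},
\end{align*}
where $a,\alpha\in\R$ and $b,\beta\in\R^{d-1}$. Put $G=(G',G'')$. By Taylor's formula, as $r\to0$,
\begin{equation}\label{eq:limits}
\begin{gathered}
G\to G_0=(\nabla F,H_Fe),\qquad (a,b)\to\tfrac12\nabla F_{11},\qquad(\alpha,\beta)\to\tfrac1{12}\nabla F_{111},\\
M\to(F_{pq})_{p,q\ge2},\qquad N\to\tfrac12(F_{1pq})_{p,q\ge2}.
\end{gathered}
\end{equation}
These Gaussian variables converge a.s., so their covariances converge as well. We refer to the limits as the values at $r=0$.

Both gradients vanish if and only if $G=0$, and then
\begin{equation}\label{eq:H}
H_\pm=\begin{pmatrix} r(\pm a+r\alpha)& r(\pm b+r\beta)^t\\ r(\pm b+r\beta)& M\pm rN\end{pmatrix}.
\end{equation}
If $G_0$ is non-degenerate, then so is $G$ for small $r$, and
\begin{equation}\label{eq:Kij}
K_2^{i,j}(x_-,x_+)=r^{-d}\phi_G(0)\,I_{ij},\qquad I_{ij}=\E[\psi_i(H_-)\psi_j(H_+)\mid G=0].
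\end{equation}

Let $D_\pm=r^{-1}\det H_\pm$. From \eqref{eq:H},
\[
D_+=(a+r\alpha)\det(M+rN)-r(b+r\beta)^t\adj(M+rN)(b+r\beta).
\]
The expression for $D_-$ is obtained by replacing $r$ with $-r$ and changing the overall sign. Separating even and odd powers of $r$ therefore gives
\begin{equation}\label{eq:XY}
\begin{gathered}
D_\pm=\pm X+rY,\qquad X=a\det M+r^2X_1,\\
Y=\alpha\det M+a\tr(\adj(M)N)-b^t\adj(M)b+r^2Y_1,
\end{gathered}
\end{equation}
where $X_1$ and $Y_1$ are polynomials in $r,a,b,\alpha,\beta,M,N$.

\subsection{Proof of Theorem \ref{thm:main}}

For a stationary field, derivatives of odd order at a point are independent of those of even order. A relation $v\cdot H_Fe=0$ a.s.\ means that $(v\cdot\xi)(e\cdot\xi)=0$ on $\supp\rho$, which forces $v=0$. Similarly, $\nabla F$ is non-degenerate. Hence $G_0$ is non-degenerate, uniformly in $e$ by compactness.

By \eqref{eq:XY}, $\big||D_-D_+|-X^2\big|\le r^2Y^2$. All the variables in \eqref{eq:limits} have bounded variances, and conditioning on $G=0$ does not increase them. Thus
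\begin{equation}\label{eq:K2}
K_2(x_-,x_+)=r^{2-d}\phi_G(0)\big(\E[a^2(\det M)^2\mid G=0]+O(r^2)\big).
\end{equation}
In the spectral representation, the coordinates of $G',G'',a,M$ have the multipliers
\[
i\xi_p\cos\tfrac{r\xi_1}2,\qquad-\xi_1\xi_p\sinc\tfrac{r\xi_1}2,\qquad-\tfrac i2\xi_1^3\sinc\tfrac{r\xi_1}2,\qquad-\xi_p\xi_q\cos\tfrac{r\xi_1}2,
\]
where $\sinc t=(\sin t)/t$. The trigonometric factors are bounded by $1$ and equal $1+O(r^2|\xi|^2)$. Since $\int|\xi|^8d\rho<\infty$, the covariance of $(G,a,M)$ differs from its limit by $O(r^2)$. So we may replace this vector by its limit in \eqref{eq:K2}. The independence of odd and even derivatives then gives \eqref{eq:main} and \eqref{eq:aF}. This part of the proof also works for a non-constant process in dimension $d=1$, with $\det M=1$.

Both factors in the numerator of \eqref{eq:aF} are real-analytic in $e$; for the second one, note that $\det M_e=\tr\adj H_F$ when $H_Fe=0$. So it suffices to show that neither vanishes identically.

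Suppose that the first factor does. Cubes of linear forms span all cubic forms, so every cubic form agrees with a linear form on $\supp\rho$. Take coordinates with respect to a basis of $\R^d$ contained in $\supp\rho$. The form $\xi_1^2\xi_2$ vanishes on this basis, so the corresponding linear form is zero. Then $\supp\rho\subseteq\{\xi_1\xi_2=0\}$, a contradiction.

Suppose that the second factor vanishes identically. The support of the law of $H_F$ is $\mathcal L=\operatorname{span}\{\xi\xi^t:\xi\in\supp\rho\}$, and the conditional law given $H_Fe=0$ has support $\{A\in\mathcal L:Ae=0\}$. So every singular matrix in $\mathcal L$ has a kernel of dimension at least $2$. The map $A\mapsto Ae$ from $\mathcal L$ to $\R^d$ is onto for each $e$, so the set
\[
\{(A,e):A\in\mathcal L,\ |e|=1,\ Ae=0\}
\]
has dimension $\dim\mathcal L-1$. Its projection to $\mathcal L$ has fibres of dimension at least $1$. Hence the singular matrices form an algebraic subset of $\mathcal L$ of codimension at least $2$, and such a set does not disconnect $\mathcal L$. But it separates the positive definite matrix $\int\xi\xi^td\rho\in\mathcal L$ from its negative, a contradiction.

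Finally, let $d=2$. A non-zero binary quadratic form vanishes on at most two lines, so $H_F$ is non-degenerate and the second factor is always positive. The first factor is a non-zero, non-negative binary form of degree $6$ in $e$, so it vanishes on at most three lines. \qed

\subsection{Proof of Corollary \ref{cor:plane}}

If $\rho$ is not supported on two lines through the origin, we insert \eqref{eq:main} into \eqref{eq:KR}.

Otherwise, up to an additive constant, $F=f_1(s)+f_2(t)$ in suitable linear coordinates $(s,t)$, where $f_1,f_2$ are independent non-constant stationary processes. The critical set of $F$ is the product of the critical sets of $f_1$ and $f_2$. The critical points of $f_p$ have a positive intensity $c_p$. By the case $d=1$ of \eqref{eq:main}, their two-point function at distance $h$ is $a_ph+O(h^3)$. Here $a_p=0$ if and only if $f_p'''$ is a multiple of $f_p'$, that is, $f_p$ is a sinusoid up to a constant.

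Pairs of critical points in $B(r)$ with the same $t$-coordinate contribute $C_1a_1c_2r^4+O(r^6)$ to the factorial moment, with $C_1>0$ depending only on the coordinates. Likewise, pairs with the same $s$-coordinate contribute $C_2a_2c_1r^4+O(r^6)$ with $C_2>0$. The remaining pairs contribute $O(r^3\cdot r^3)$. So $b_F=0$ exactly when both processes are sinusoids, and this is the exceptional case in the statement. \qed

\section{Proof of Theorems \ref{thm:index} and \ref{thm:berry}: minima, maxima and saddles}

By \eqref{eq:Kij}, for Theorem \ref{thm:index} we need the asymptotics of $I_{ij}$. In each case we single out a vector $U$, equal to $M$, $a$ or $(a,M)$. By \eqref{eq:ND}, conditionally on $G=0$ it has a Gaussian density $p_r$, and $p_r\to p_0$ locally uniformly. By Gaussian regression, the remaining variables among $a,b,\alpha,\beta,M,N$ can be written as $L_rU+S_rZ$. Here $Z$ is a standard Gaussian vector independent of $U$, and the matrices $L_r,S_r$ converge as $r\to0$.

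Put $R=1+|U|+|Z|$. For small $r$, all the variables are $O(R)$, and the joint density of $(U,Z)$ is at most $Ce^{-R^2/C}$. This bound absorbs any fixed power of $R$.

We use Weyl's integration formula \cite[Section 4.1]{AGZ}. If $M=O\diag(\lambda)O^t$ with $O$ orthogonal and $\lambda_1<\dots<\lambda_{d-1}$, then
\[
dM=\omega\,\Delta(\lambda)\,d\lambda\,dO,\qquad\Delta(\lambda)=\prod_{p<q}|\lambda_p-\lambda_q|,
\]
where $dO$ is the Haar measure and $\omega>0$ depends only on $d$. Below, $\lambda'$ denotes an increasing list of some of the eigenvalues, $\Pi$ is their product, and $\ind\lambda'$ is the number of negative ones.

\subsection{Different indices}

Replacing $e$ by $-e$ if necessary, assume that $j=i+m$. Put $l=m-1$ and $U=M$.

Suppose that $\psi_i(H_-)\psi_j(H_+)\ne0$. By Cauchy's interlacing theorem, $\ind(M-rN)\le i$ and $\ind(M+rN)\ge i+l$. Hence
\[
|\lambda_{i+p}|\le r\|N\|\le CrR\qquad(1\le p\le l).
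\]
Substitute $\lambda_{i+p}=rs_p$ for $1\le p\le l$, and let $\lambda'$ consist of the other eigenvalues. Then $|s|\le CR$ on the support of the integrand, and
\[
\Delta(\lambda)\,d\lambda=r^{l(l+1)/2}\Delta(s)\Delta(\lambda')\prod_{p,q}|\lambda'_q-rs_p|\,ds\,d\lambda'.
\]
Let $E\subseteq\R^d$ be the $m$-dimensional space spanned by $e$ and the columns $i+1,\dots,i+l$ of $O$. In the basis formed by $e$ and the columns of $O$, the $m$ rows of $H_\pm$ corresponding to $E$ are $O(rR)$. So $|\det H_\pm|\le Cr^mR^d$. We divide $I_{ij}$ by $r^{2m+l(l+1)/2}=r^{m(m+3)/2}$. The resulting integrand in the variables $(O,\lambda',s,Z)$ is bounded by
\[
CR^Ce^{-R^2/C}\one_{\{|s|\le CR\}}\le Ce^{-(|\lambda'|^2+|s|^2+|Z|^2)/C},
\]
so dominated convergence applies.

Fix these variables, with $\Pi\neq0$. Then $M$ tends to a matrix $M_0$ with $\R e\oplus\ker M_0=E$. Let $T$ be the restriction to $E$ of the limit of the form $\left(\begin{smallmatrix}a&b^t\\b&N\end{smallmatrix}\right)$, and let $S=\diag(0,s_1,\dots,s_l)$. The block of $H_\pm$ on $E$ is $r(S\pm T+o(1))$, the block on $E^\perp$ is $\diag(\lambda')+O(r)$, and the off-diagonal blocks are $O(r)$. Taking the Schur complement, we see that $H_\pm$ is congruent, by a matrix of determinant $1$, to the direct sum of $r(S\pm T+o(1))$ and $\diag(\lambda')+O(r)$.

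The first summand has size $m$. So the indices of $H_-$ and $H_+$ can be $i$ and $i+m$ only if $\ind\lambda'=i$ and the first summands are respectively positive and negative definite. Hence
\[
r^{-2m}\psi_i(H_-)\psi_j(H_+)\to\Pi^2\,\one_{\{\ind\lambda'=i\}}\,\psi_0(S-T)\,\psi_m(S+T).
\]
When $\ind\lambda'=i$ and $s$ is increasing, the ordering constraint on $\lambda$ holds for small $r$. This proves the stated asymptotics with
\begin{equation}\label{eq:kij}
\kappa_{ij}=\omega\,\phi_{G_0}(0)\int_{\ind\lambda'=i}|\Pi|^{m+1}\Delta(\lambda')\Delta(s)\,p_0(M_0)\,\E_Z[\psi_0(S-T)\psi_m(S+T)]\,ds\,d\lambda'\,dO.
\end{equation}

Now let $T_0\in\Tc$ satisfy $e^tT_0e<0$ and $\ind T_0\ge m$. Then $T_0$ is negative definite on some $m$-dimensional space containing $e$. Choose $O$ so that $E$ is this space, and take any $\lambda'$ with $\ind\lambda'=i$ and $\Pi\ne0$. By \eqref{eq:limits}, $T$ is the restriction of $\frac12\partial_eH_F(z)$ to $E$. As $Z$ varies, this matrix runs over a translate of $\Tc$. Moving far in the direction of $T_0$, we find $Z$ for which $T$ is negative definite. Then $\psi_0(S-T)\psi_m(S+T)>0$ for small $s$, and $\kappa_{ij}>0$ by continuity.

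\subsection{Minimum-minimum and maximum-maximum}

Since $-F$ has the same law as $F$, it suffices to consider minima. Take $U=a$. If both $H_\pm$ are positive definite, then $|a|<r\alpha$ by \eqref{eq:H}. Substitute $a=rt$, so that $|t|\le CR$ on the support of the integrand. Dividing the first row and the first column of $H_\pm$ by $r$ gives
\[
r^{-2}\psi_0(H_\pm)=\psi_0\begin{pmatrix}\alpha\pm t&(\pm b+r\beta)^t\\ \pm b+r\beta&M\pm rN\end{pmatrix}.
\]
The integrand of $r^{-5}I_{00}$ is therefore at most $Ce^{-(t^2+|Z|^2)/C}$.

In the limit $r\to0$, the two matrices on the right are positive definite if and only if $M$ is positive definite and $|t|<q$, where $q=\alpha-b^tM^{-1}b$. The product of their determinants is $(\det M)^2(q^2-t^2)$. Integrating over $t$, we obtain $K_2^{0,0}=(\kappa_{00}+o(1))r^{5-d}$ with
\begin{equation}\label{eq:k00}
\kappa_{00}=\tfrac43\,\phi_{(G,a)}(0)\,\E\big[(\det M)^2\max(q,0)^3\,\one_{\{M\succ0\}}\ \big|\ G=0,\ a=0\big],
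\end{equation}
all variables being taken at $r=0$. This is finite because $q\le\alpha$ when $M\succ0$, and it is positive by \eqref{eq:ND}.

\subsection{Saddle-saddle}

Let $0<i=j<d$ and take $U=(a,M)$. Non-singular matrices of equal index have determinants of equal sign. By \eqref{eq:XY}, this requires $|X|<r|Y|$, and then $0<D_-D_+\le r^2Y^2$. Thus
\[
\psi_i(H_-)\psi_i(H_+)\le Cr^4R^C\one_{\{|a\det M|\le CrR^C\}}\le\frac{Cr^4R^{C}}{1+(a\det M/r)^2}.
\]
Let $\mu$ be the eigenvalue of $M$ of least modulus, let $v$ be the corresponding column of $O$, and let $\lambda'$ consist of the other $d-2$ eigenvalues. Then $\det M=\mu\Pi$ and
\[
\Delta(\lambda)=\Delta(\lambda')\prod_q|\lambda_q'-\mu|\le2^{d-2}|\Pi|\Delta(\lambda').
\]
So the integrand of $I_{ii}$ in the variables $(O,\lambda',\mu,a,Z)$ is at most
\begin{equation}\label{eq:dom}
Cr^4e^{-(a^2+\mu^2+|\lambda'|^2+|Z|^2)/C}\,\frac{|\Pi|}{1+(a\mu\Pi/r)^2}.
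\end{equation}

The region $|a|\le r$ contributes $O(r^5)$. So does the region $|a|\ge1$, since the last factor in \eqref{eq:dom} has integral $\pi r/|a|$ with respect to $\mu$. In the remaining region we substitute
\[
a=\varepsilon r^\theta,\qquad\mu=\sigma r^{1-\theta},\qquad\varepsilon=\pm1,\quad0<\theta<1,\quad\sigma\in\R,
\]
so that $da\,d\mu=r\log(1/r)\,d\theta\,d\sigma$. After division by $r^5\log(1/r)$, the integrand is dominated by the integrable function $Ce^{-(|\lambda'|^2+|Z|^2)/C}|\Pi|/(1+\sigma^2\Pi^2)$.

Fix $(O,\lambda',\varepsilon,\theta,\sigma,Z)$ with $\Pi\ne0$. Then $a\to0$, $\mu\to0$ and $M\to M_0$, where $\adj M_0=\Pi\,vv^t$. By \eqref{eq:XY},
\[
r^{-1}D_\pm\to\Pi\,\big(\pm\varepsilon\sigma-(b\cdot v)^2\big).
\]
If $|\sigma|>(b\cdot v)^2$, the two determinants have opposite signs for small $r$, and the integrand vanishes. Suppose that $|\sigma|<(b\cdot v)^2$. Since $H_\pm\to\diag(0,M_0)$, all but two eigenvalues of $H_\pm$ tend to the entries of $\lambda'$. The last display shows that the other two have a negative product. So $\ind H_\pm=\ind\lambda'+1$ for small $r$, and therefore
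\[
r^{-4}\psi_i(H_-)\psi_i(H_+)\to\Pi^2\max\big((b\cdot v)^4-\sigma^2,0\big)\one_{\{\ind\lambda'=i-1\}}.
\]
Integrating over $\sigma$ and $\theta$ and summing over $\varepsilon$, we obtain the stated asymptotics with
\begin{equation}\label{eq:kii}
\kappa_{ii}=\tfrac83\,\omega\,\phi_{G_0}(0)\int_{\ind\lambda'=i-1}|\Pi|^3\Delta(\lambda')\,p_0(0,M_0)\,\E_Z[(b\cdot v)^6]\,d\lambda'\,dO.
\end{equation}
The domain of integration is non-empty because $0\le i-1\le d-2$. By \eqref{eq:ND}, at $r=0$ the vector $b$ is non-degenerate given $(G,a,M)$. Hence $\kappa_{ii}>0$, and Theorem \ref{thm:index} is proved. \qed

\subsection{Minimum-maximum for Berry's random wave}

We now prove Theorem \ref{thm:berry}. Let $N^\circ$ be the traceless part of $N$, and put
\[
Q=r^{-5}\Big(F(x_+)-F(x_-)-rG'_1+\frac{r^3}6a\Big),
\]
where $G_1'$ is the first coordinate of $G'$. This is the normalised error in the Euler--Maclaurin formula, and Taylor expansion gives $Q\to F_{11111}/720$. The equation $\Delta F=-F$ gives
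\[
F(x_+)-F(x_-)=-(\tr H_+-\tr H_-)=-2r(a+\tr N).
\]
Hence $W=(G,a,b,\alpha,\beta,M,N^\circ,Q)$ is an invertible linear function of $(\nabla F(x_\pm),H_\pm)$. The determinant of this map is a non-zero constant times $r^{-J}$, where
\[
J=4d+\frac{d(d-1)}2+4.
\]
Indeed, the map is block triangular. The variables $G$, $(a,b)$ and $(\alpha,\beta)$ contribute $d$, $d$ and $2d$ to $J$, the matrix $N$ contributes $d(d-1)/2$, and replacing $\tr N$ by $Q$ contributes $4$. By Lemma \ref{lem:sphere}, the limit of $W$ is non-degenerate. So the density $p_r$ of $W$ converges locally uniformly to a positive function $p_0$, and $p_r(w)\le Ce^{-|w|^2/C}$.

Write $K_2^{d,0}$ as an integral over negative definite $H_-$ and positive definite $H_+$, and substitute $H_\pm=\pm r^5A_\pm$. This gives
\[
K_2^{d,0}(x_-,x_+)=C_d\,r^{-J+5d(d+1)+10d}\iint_{A_\pm\succ0}\det A_-\det A_+\;p_r(w_r)\,dA_-\,dA_+,
\]
where $C_d>0$ depends only on $d$, and $w_r$ is the value of $W$ corresponding to zero gradients and these Hessians. For fixed $A_\pm$, all coordinates of $w_r$ except $Q$ are $O(r^3)$, while
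\[
Q=-\tau+\frac{r^2}{12}(A_-+A_+)_{11},\qquad\tau=\tr(A_-+A_+).
\]
Since the matrices are positive definite, $|Q|\ge\tau/2$ for $r\le1$, and $\tau\ge\|A_-\|+\|A_+\|$. By dominated convergence the integral tends to
\[
\iint_{A_\pm\succ0}\det A_-\det A_+\;p_0(0,\dots,0,-\tau)\,dA_-\,dA_+\in(0,\infty).
\]
Finally, $-J+5d(d+1)+10d=(9d^2+23d-8)/2$. \qed

\section{Higher correlation functions}

\subsection{Reduction to polynomials}

Let $d=2$ and $z=0$, and let $F$ be a.s.\ $C^n$ with $n\ge3$. Let $P_l$ be the homogeneous term of degree $l$ in the Taylor expansion of $F$. The variables
\[
\hat P_l=P_l-\E[P_l\mid P_1,\dots,P_{l-1}],\qquad1\le l\le n,
\]
are independent. Each $\hat P_l$ has a centred Gaussian density $p_l$ on some linear space $\Hc_l$ of homogeneous polynomials of degree $l$. Put
\[
\Hc=\Hc_1\oplus\dots\oplus\Hc_n,\qquad\chi=\sum_{l=1}^{n-1}(n-l)\dim\Hc_l .
\]
The space $\Hc$ is a Gaussian counterpart of the space of lowest-order terms used by de Boor and Ron \cite{dBR}.

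Gaussian regression gives $F-F(0)=\sum_l\Psi_l\hat P_l+F^*$, where $\Psi_lh=\E[F-F(0)\mid\hat P_l=h]$ and $F^*$ is independent of all the $\hat P_l$. The Taylor expansion of $\Psi_lh$ begins with $h$, and the Taylor polynomial of $F^*$ of order $n$ is zero. Define a linear map $\Psi^r$ on $\Hc$ by $(\Psi^rh)(y)=r^{-l}(\Psi_lh)(ry)$ for $h\in\Hc_l$, and let $F_r^*(y)=r^{-n}F^*(ry)$. Then
\begin{equation}\label{eq:fr}
f_r(y):=r^{-n}(F(ry)-F(0))=(\Psi^rU)(y)+F^*_r(y),\qquad U=\sum_lr^{l-n}\hat P_l.
\end{equation}
On every fixed ball, $\Psi^rh\to h$ and $F_r^*\to0$ in $C^2$. For small $r$, the $C^2$ norm of $F^*_r$ there is bounded by $C\|F^*\|$, where $\|F^*\|$ is the $C^n$ norm on $B(1)$ and has finite moments of all orders. The density of $U$ at $u=\sum_l u_l\in\Hc$ is
\begin{equation}\label{eq:densU}
r^\chi\prod_{l=1}^np_l(r^{n-l}u_l).
\end{equation}

\begin{lemma}\label{lem:reduce}
Fix $y\in(\R^2)^k$ and let $\Ec f=(\nabla f(y_1),\dots,\nabla f(y_k))$. Assume that
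\begin{enumerate}
\item[(A)] $\Ec$ maps $\Hc$ onto $\R^{2k}$;
\item[(B)] $\Ec$ is injective on $\Hc_1\oplus\dots\oplus\Hc_{n-1}$;
\item[(C)] some $f\in\Hc$ with $\Ec f=0$ has $\det H_f(y_i)\ne0$ for all $i$.
\end{enumerate}
Then $K_k(ry_1,\dots,ry_k)=(\kappa+o(1))r^{\chi-2k}$ with $0<\kappa<\infty$.
\end{lemma}

\begin{proof}
By (A) and (B), there is a splitting $\Hc_n=\mathcal A_n\oplus\mathcal B$ such that $\Ec$ is bijective on $\mathcal A=\Hc_1\oplus\dots\oplus\Hc_{n-1}\oplus\mathcal A_n$. Write $u=u'+u''$ with $u'\in\mathcal A$ and $u''\in\mathcal B$, and normalise the Lebesgue measures so that $du=du'du''$. The maps $A_r=\Ec\Psi^r|_{\mathcal A}$ converge to $A_0=\Ec|_{\mathcal A}$, so they are invertible for small $r$. In particular $\Ec f_r$ is non-degenerate, and the equation $\Ec f_r=0$ is equivalent to
\[
u'=-A_r^{-1}\Ec(\Psi^ru''+F_r^*).
\]

The expression \eqref{eq:Kk} does not change if the field is multiplied by a constant. So its value for $f_r$ at $y$ is $r^{2k}K_k(ry_1,\dots,ry_k)$. By \eqref{eq:fr} and \eqref{eq:densU}, this equals
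\[
\frac{r^\chi}{|\det A_r|}\,\E\int_{\mathcal B}\ \prod_{i=1}^k|\det H_f(y_i)|\ \prod_{l=1}^np_l(r^{n-l}u_l)\,du'',
\]
where $u'$ is as above, $f=\Psi^ru+F_r^*$, and the expectation is over $F^*$.

Since $u_n-u''\in\mathcal A_n$, we have $|u_n|\ge|u''|/C$. So the integrand is at most
\[
C(1+|u''|+\|F^*\|)^{2k}e^{-|u''|^2/C}.
\]
As $r\to0$, both $u$ and $f$ tend to the unique element $g\in\Hc\cap\ker\Ec$ with $\mathcal B$-component $u''$. Dominated convergence gives the claim with
\[
\kappa=\frac{p_1(0)\cdots p_{n-1}(0)}{|\det A_0|}\int_{\mathcal B}\ \prod_{i=1}^k|\det H_g(y_i)|\;p_n(g_n)\,du''.
\]
This is positive by (C).
\end{proof}

\subsection{Proof of Theorem \ref{thm:k}}

In case (1), $\Hc_l$ consists of all homogeneous polynomials of degree $l$, so
\[
\chi=\sum_{l=1}^{n-1}(n-l)(l+1)=\frac{n(n-1)(n+4)}6.
\]
By the choice of $n$, we have $n\ge3$ and $\dim(\Hc_1\oplus\dots\oplus\Hc_{n-1})\le2k<\dim\Hc$. Proposition \ref{prop:poly} gives (A), (B) and (C) over $\C$ for generic $y\in(\C^2)^k$. A non-zero polynomial does not vanish identically on the real points, and for real $y$ the complex kernel of $\Ec$ is spanned by real polynomials. So (A), (B) and (C) hold over $\R$ for generic real $y$, and Lemma \ref{lem:reduce} applies.

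In case (2) we take $n=k$ and identify $\R^2$ with $\C$, with coordinate $\zeta$. The random plane wave is a series in the functions $J_l(|\zeta|)\cos(l\arg\zeta)$, $l\ge0$, and $J_l(|\zeta|)\sin(l\arg\zeta)$, $l\ge1$, with independent non-degenerate Gaussian coefficients (see \cite{BCW1}). For $l\ge1$, their leading Taylor terms span the harmonic homogeneous polynomials of degree $l$. The leading term of $J_0(|\zeta|)-1$ is $-|\zeta|^2/4$. Hence
\begin{equation}\label{eq:HRWM}
\Hc=\{2\operatorname{Re}h(\zeta)+t|\zeta|^2:\ h\in\C[\zeta],\ \deg h\le n,\ h(0)=0,\ t\in\R\}.
\end{equation}
Thus $\dim\Hc_2=3$ and $\dim\Hc_l=2$ otherwise, so $\chi=k(k-1)+(k-2)=k^2-2$.

For $f$ as in \eqref{eq:HRWM} we have $\partial_\zeta f=h'(\zeta)+t\bar\zeta$ and $\det H_f=4(t^2-|h''|^2)$. If the points $y_i$ are distinct, (A) holds by Lagrange interpolation. The kernel of $\Ec$ is spanned by the polynomial with $t=1$ and $h'=-L$, where $\deg L\le k-1$ and $L(y_i)=\bar y_i$ for all $i$. So (B) holds if $\deg L=k-1$, and (C) holds if $|L'(y_i)|\ne1$ for all $i$.

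Each of these requirements says that a certain real rational function of $y$ is non-zero. They are all met when the $y_i$ are the $k$th roots of unity, since then $L=\zeta^{k-1}$ and $|L'(y_i)|=k-1\ge2$. So they hold for generic $y$, and Lemma \ref{lem:reduce} applies. \qed

\subsection{Proof of Corollary \ref{cor:four}}

Take $n=3$. For both kinds of field $\chi=7$, and $\Hc$ contains
\[
g=\tfrac13\operatorname{Re}\zeta^3-\tfrac12|\zeta|^2.
\]
The critical points of $g$ solve $\zeta^2=\bar\zeta$, so they are $0$ and the cube roots of unity. They are non-degenerate, because $\det H_g=1-4|\zeta|^2$. Hence every function sufficiently close to $g$ in $C^2(\overline{B(2)})$ has exactly four critical points in $B(2)$.

By \eqref{eq:fr}, there is $\delta>0$ such that, for small $r$, this applies to $f_r$ whenever $|U-g|<\delta$ and $\|F_r^*\|_{C^2(\overline{B(2)})}<\delta$. These two events are independent. The first has probability at least $r^7/C$ by \eqref{eq:densU}, and the probability of the second tends to $1$. So $\Prob(\Nc_{2r}=4)\ge r^7/C$. \qed

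\appendix

\section{Non-degeneracy for isotropic fields}\label{app:nd}

For a stationary field, a family of homogeneous differential operators applied to $F$ at a point gives a non-degenerate vector if and only if their symbols are linearly independent on $\supp\rho$. Write $\xi=(\xi_1,\xi')$, and let $\mathcal Q$ be a basis of the traceless quadratic forms in $\xi'$.

\begin{lemma}\label{lem:sphere}
On any sphere $|\xi|=\varrho>0$ in $\R^d$, $d\ge2$, the following polynomials are linearly independent:
\[
\xi_p,\quad\xi_1^2\xi_p,\quad\xi_1^3\xi_p\quad(1\le p\le d);\qquad\xi_p\xi_q\quad(p\le q);\qquad\xi_1h(\xi')\quad(h\in\mathcal Q);\qquad\xi_1^5.
\]
\end{lemma}

\begin{proof}
The odd and even parts of a vanishing combination vanish separately. For fixed $\xi_1\in(-\varrho,\varrho)$, the variable $\xi'$ runs over a sphere on which constants, linear forms and traceless quadratic forms are independent. The three corresponding components of the odd part have the form
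\[
c_1\xi_1+c_3\xi_1^3+c_5\xi_1^5,\qquad\ell_0(\xi')+\xi_1^2\ell_2(\xi'),\qquad\xi_1h_1(\xi'),
\]
and those of the even part have the form
\[
c_0(\varrho^2-\xi_1^2)+c_2\xi_1^2+c_4\xi_1^4,\qquad\xi_1\ell_1(\xi')+\xi_1^3\ell_3(\xi'),\qquad h_0(\xi').
\]
All six vanish for every such $\xi_1$, so all the coefficients are zero.
\end{proof}

If $F$ is isotropic and non-constant, then $\supp\rho$ contains a sphere. So the lemma gives \eqref{eq:ND}, as well as the non-degeneracy used in the proof of Theorem \ref{thm:berry}.

The orthogonal complement of $\Tc$ consists of the symmetric matrices $A$ for which $\xi_1\,\xi^tA\xi$ agrees with a linear form on $\supp\rho$. If $\supp\rho$ contains two spheres, homogeneity forces $A=0$, and so all $\kappa_{ij}$ are positive. If it contains only one, subtract from $A$ a multiple of the identity so that its lower right block becomes traceless. The lemma shows that the resulting matrix is zero. So $\Tc$ contains all traceless matrices, in particular $\diag(-1,\dots,-1,d-1)$, and $\kappa_{ij}>0$ whenever $|i-j|<d$.

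\section{Polynomials with prescribed critical points}\label{app:poly}

Let $\mathcal P_n$ be the space of complex polynomials of degree at most $n$ in two variables, taken modulo constants. Its dimension is $\nu_n=n(n+3)/2$. For $y\in(\C^2)^k$ put
\[
V(y)=\{f\in\mathcal P_n:\ \nabla f(y_1)=\dots=\nabla f(y_k)=0\}.
\]

\begin{proposition}\label{prop:poly}
\textup{(a)} For all $n\ge1$, $k\ge0$ and generic $y$, we have $\dim V(y)=\max(\nu_n-2k,0)$.

\textup{(b)} Let $k\ge3$ and $\nu_{n-1}\le2k<\nu_n$. Then for generic $y$ there is $f\in V(y)$ with $\det H_f(y_i)\ne0$ for all $i$.
\end{proposition}

Part (a) is an analogue of the Alexander--Hirschowitz theorem \cite{AH}, in which the values of $f$ are prescribed as well. Brambilla and Ottaviani \cite{BO} treat general partial first-order conditions, whereas ours are special, since they all annihilate the constants. The proof follows the classical approach of Terracini, and part (b) adapts the idea of weak defectivity from \cite{CC}.

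We use a theorem of Noether \cite[Chapter 1]{Sch}: if a field between $\C$ and $\C(X_1,X_2)$ has transcendence degree one over $\C$ and contains a non-constant polynomial, then it equals $\C(g)$ for some polynomial $g$. The polynomials in such a field belong to $\C[g]$, because $g$ takes every complex value.

\begin{proof}[Proof of \textup{(a)}]
The dimension of $V(y)$ is upper semicontinuous and is never less than the stated value. So for each $k$ it suffices to find one configuration attaining that value. We use induction on $k$, the case $k=0$ being trivial.

Let $v$ be the generic dimension for $k$ points. If $v\le1$, one more suitably chosen point reduces it to $0$. So let $v=\nu_n-2k\ge2$. Suppose that, for some $y$ with $\dim V(y)=v$, two elements of $V(y)$ have a Jacobian that is not identically zero. A point where this Jacobian is non-zero imposes two independent conditions on $V(y)$, and the induction step follows.

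Otherwise, for generic $y$ any two elements of $V(y)$ are algebraically dependent. By Noether's theorem, $V(y)$ is contained in the span of $g,\dots,g^p$, where $g$ is a polynomial of some degree $\delta\ge1$ and $p=\lfloor n/\delta\rfloor\ge v$. Since $\dim V(y)=v$, this space contains a polynomial $\varphi(g)$ with $1\le\deg\varphi\le p-v+1$. Hence each $y_i$ is a critical point of $g$, or lies on one of at most $p-v$ level curves of $g$ given by the zeros of $\varphi'$.

Up to affine changes of its values, $g$ depends on $\nu_\delta-1$ parameters. The levels depend on at most $p-v$ parameters. Once these are chosen, each $y_i$ lies in a set of dimension at most $1$. Since generic configurations arise in this way, for some $\delta$ we must have
\[
2k\le(\nu_\delta-1)+(p-v)+k.
\]
Therefore
\[
\nu_{p\delta}\le\nu_n=2k+v\le2\nu_\delta+2p-2-v\le2\nu_\delta+2p-4.
\]
But $p\ge2$, so
\[
\nu_{p\delta}-2\nu_\delta=\delta^2\Big(\frac{p^2}2-1\Big)+3\delta\Big(\frac p2-1\Big)\ge\frac{p^2+3p}2-4>2p-4,
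\]
a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
The assumptions give $n\ge3$ and
\begin{equation}\label{eq:klow}
k\ge\frac{(n-1)(n+2)}4>n-1.
\end{equation}
Let $\Omega$ be the Zariski open set where $\dim V(y)=\nu_n-2k$; it is non-empty by (a). The set $\mathcal I=\{(y,f):y\in\Omega,\ f\in V(y)\}$ is a vector bundle of positive rank over $\Omega$. So it is smooth and irreducible, and it is invariant under permutations of the points.

Suppose that (b) fails. Then $\prod_i\det H_f(y_i)$ vanishes on $\mathcal I$. By irreducibility one of the factors vanishes on $\mathcal I$, and by symmetry all of them do.

The tangent space of $\mathcal I$ is defined by the equations $H_f(y_i)\dot y_i+\nabla\dot f(y_i)=0$. So the differential of the projection $(y,f)\mapsto f$ has kernel $\bigoplus_i\ker H_f(y_i)$. Near a generic point of $\mathcal I$ the projection has constant rank, and this kernel is the tangent space of the fibre. Thus each $y_i$ can be moved within the fibre, which means that it is a non-isolated critical point of $f$. So $y_i$ lies on an irreducible curve $\{w_i=0\}$ on which $\nabla f$ vanishes. The irreducible polynomial $w_i$ divides both partial derivatives of $f$, and $w_i^2$ divides $f-f(y_i)$.

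By irreducibility and symmetry again, the values $f(y_1),\dots,f(y_k)$ at a generic point of $\mathcal I$ are either all distinct or all equal. If they are distinct, so are the $k$ curves. Then $w_1\cdots w_k$ divides a non-zero partial derivative of $f$, so $k\le n-1$. This contradicts \eqref{eq:klow}.

If they are equal, let $w$ be the product of the equations of the distinct curves. Then $w^2$ divides $f-f(y_1)$, so the generic points $y_1,\dots,y_k$ lie on a curve of degree at most $\lfloor n/2\rfloor$. Hence
\[
k\le\nu_{\lfloor n/2\rfloor}\le\frac{n(n+6)}8.
\]
Together with \eqref{eq:klow}, this gives $n^2-4n-4\le0$, so $n\le4$. If $n=3$, then $k\le\nu_1=2$, which is excluded. If $n=4$, then $k=5$, and $w$ defines the unique conic through five generic points. A generic element of $V(y)$ is then a multiple of $w^2$ modulo constants. This is impossible, since $\dim V(y)=14-10=4$.
\end{proof}

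\end{document}
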